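\documentclass[12pt,reqno]{amsart}

\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bsum}{\sum_{k=-\infty}^\infty}

\title[A short proof of the bilateral Rogers--Ramanujan identities]
{A short proof of the bilateral Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlosser's bilateral extensions of the two
Rogers--Ramanujan identities. It consists of one first order
$q$-difference equation and one initial value, and the only result it
quotes is Jacobi's triple product identity. The classical
Rogers--Ramanujan identities are obtained along the way. The argument
extends to Schlosser's other bilateral summations, among them those of
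G\"ollnitz--Gordon type, and leads to his multilateral Andrews--Gordon
and Andrews--Bressoud identities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex number $q$ with $0<|q|<1$. As in \cite{GR}, we write
\begin{equation*}
(x;q)_\infty=\prod_{l=0}^\infty(1-xq^l),\qquad
(x;q)_k=\frac{(x;q)_\infty}{(xq^k;q)_\infty}\quad(k\in\mathbb Z),
\end{equation*}
and a list of arguments stands for the product of the corresponding
factors. For $x\ne0$ put
\begin{equation*}
\theta(x;q)=(x,q/x;q)_\infty,\qquad j(x;q)=(q,x,q/x;q)_\infty.
\end{equation*}
We abbreviate $\theta(x;q)$ to $\theta(x)$.

The Rogers--Ramanujan identities
\begin{equation}\label{rr}
\sum_{k=0}^\infty\frac{q^{k^2}}{(q;q)_k}=\frac1{(q,q^4;q^5)_\infty},
\qquad
\sum_{k=0}^\infty\frac{q^{k(k+1)}}{(q;q)_k}=\frac1{(q^2,q^3;q^5)_\infty}
\end{equation}
go back to Rogers \cite{Ro}. Among their many proofs are those of Rogers
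and Ramanujan \cite{RR} by $q$-difference equations, of Watson \cite{Wa}
by a hypergeometric transformation, of Bressoud \cite{Br} by polynomial
identities, and of Rosengren \cite{Ros} by constant terms.

Schlosser \cite{Sc} discovered that both sums in \eqref{rr} can still be
evaluated when $(q;q)_k$ is replaced by $(zq;q)_k$, a factor $z^{2k}$ is
inserted, and $k$ runs over all integers. His paper contains two proofs.
One quotes a transformation of Bailey \cite{Ba}, and the other quotes
\eqref{rr}. Thus each starts from a result which already contains the
difficulty of \eqref{rr}.

Here we give a proof, about a page long, which needs no such input.
The idea is to separate the two occurrences of $z$ in the summand, by
replacing $z^{2k}$ with $a^k$. The remaining $z$ can then be set equal to
$0$. At this point the series is a theta series, and the identity to be
proved is the quintuple product identity. A first order $q$-difference
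equation carries the identity from $z=0$ to all $z$.

Section~\ref{sec:thms} states the results for single series and discusses
earlier work. The proofs are in Section~\ref{sec:proofs}, beginning with
that of the main result, Theorem~\ref{thm:rr}, which depends on nothing
that comes after it. Section~\ref{sec:mult} treats multisums, and
Section~\ref{sec:conc} contains some final remarks.

\section{Main results in the single series case}\label{sec:thms}

The main result to be proved is \cite[Theorem~2.1]{Sc}.

\begin{Theorem}[Schlosser]\label{thm:rr}
For nonzero complex $z\notin\{q^{-1},q^{-2},\dots\}$,
\begin{subequations}
\begin{align}
\label{rr1}
\bsum\frac{q^{k^2}z^{2k}}{(zq;q)_k}
&=\frac{(1/z;q)_\infty}{(1/z^2,z^2q;q)_\infty}
\big[j(z^5q^3;q^5)+z^{-1}j(z^5q^2;q^5)\big],\\
\label{rr2}
\bsum\frac{q^{k(k+1)}z^{2k}}{(zq;q)_k}
&=\frac{(1/z;q)_\infty}{(1/z^2,z^2q;q)_\infty}
\big[j(z^5q^4;q^5)+z^{-3}j(z^5q;q^5)\big].
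\end{align}
\end{subequations}
At zeros of the denominator the right-hand sides are read as limits.
\end{Theorem}

As $z\to1$, the terms with $k<0$ vanish, the quotient on the right tends
to $1/(2(q;q)_\infty)$, and the two terms in each bracket become equal.
This gives \eqref{rr}.

\begin{Remark}
Schlosser derives Theorem~\ref{thm:rr} from Bailey's five-parameter
transformation of a ${}_2\psi_2$ series into a very-well-poised
${}_6\psi_8$ series. That formula is itself obtained by bilateralizing
Watson's ${}_8\phi_7$ transformation. The second proof, due to a referee
and sketched in \cite[Remark~2.3]{Sc}, uses a functional equation in $z$,
examines the poles of both sides, and appeals to \eqref{rr}.
A closely related evaluation had been given by Andrews \cite{An70}.
Zhou \cite{Zh} has recently expanded such bilateral series in theta
functions, with unilateral series as coefficients.
\end{Remark}

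We shall read off Theorem~\ref{thm:rr} from an identity in two variables.
For $a\ne0$ let
\begin{equation*}
P_k(a,z)=(zq^{k+1},zq^{1-k}/a;q)_\infty.
\end{equation*}

\begin{Proposition}\label{prop:key}
For all complex $z$ and all $a\ne0$,
\begin{equation}\label{key}
\theta(a)\bsum q^{k^2}a^k(zq^{k+1};q)_\infty
=\bsum q^{3k^2-k}a^{3k}(1-aq^{2k})P_k(a,z).
\end{equation}
\end{Proposition}

\begin{Remark}
Identity \eqref{key} is not new. It is a rewriting of \cite[(3.4)]{Sc},
a limiting case of Bailey's transformation, and for $z=1$ it is the
Rogers--Selberg identity. Our contribution is its direct proof, which we
have not seen elsewhere, but whose ingredients have clear antecedents.
Verifying a $q$-difference equation by splitting the summand and shifting
the index is the technique of \cite{RR}. The analyticity of a bilateral
series at the value $0$ of a denominator parameter is the basis of
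Ismail's proof \cite{Is} of the ${}_1\psi_1$ summation. Recovering an
identity from the case in which a parameter vanishes is the principle of
parameter augmentation of Chen and Liu \cite{CL}. For the case $z=0$ we
multiply two theta series, following Carlitz and Subbarao \cite{CS}.
\end{Remark}

With two more parameters the same argument gives the other main results
for single series in \cite{Sc}, Theorems~2.6 and~2.8 there. The first two
of these identities extend the G\"ollnitz--Gordon identities.

\begin{Theorem}[Schlosser]\label{thm:more}
As identities between meromorphic functions of $z\ne0$,
\begin{subequations}\label{more}
\begin{align}
\label{ma}
\bsum\frac{(-zq;q^2)_k}{(zq^2;q^2)_k}q^{k^2}z^k
&=\frac{(-zq,1/z;q^2)_\infty}{(z^2q^2,1/z^2;q^2)_\infty}\notag\\*
&\quad\times\big[j(z^4q^5;q^8)+z^{-1}j(z^4q^3;q^8)\big],\\
\label{mb}
\bsum\frac{(-zq;q^2)_k}{(zq^2;q^2)_k}q^{k(k+2)}z^k
&=\frac{(-zq,1/z;q^2)_\infty}{(z^2q^2,1/z^2;q^2)_\infty}\notag\\*
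&\quad\times\big[j(z^4q^7;q^8)+z^{-3}j(z^4q;q^8)\big],\\
\label{mc}
\bsum\frac{(-z;q)_k}{(z^2q;q^2)_k}q^{\binom k2}z^k
&=\frac{(-z;q)_\infty(q;q^2)_\infty}
{(z^2;q)_\infty(q^2/z^2;q^2)_\infty}\,j(z^3;q^3),\\
\label{md}
\bsum\frac{(-z;q^2)_k}{(zq;q)_{2k}}q^{k(k+1)}z^k
&=\frac{(q/z;q)_\infty(-zq^2;q^2)_\infty}
{(z^2q^2,q^2/z^2,q;q^2)_\infty}\,j(-z^3q^3;q^6),\\
\label{me}
\bsum\frac{(-z;q^2)_k}{(z;q)_{2k}}q^{k(k-1)}z^k
&=\frac{(q/z;q)_\infty(-z;q^2)_\infty}{(z^2,q^2/z^2,q;q^2)_\infty}\notag\\*
&\quad\times\big[j(-z^3q;q^6)+z^2j(-z^3q^5;q^6)\big],\\
\label{mf}
\bsum\frac{q^{2k^2}z^{2k}}{(z;q)_{2k+1}}
&=\frac{(q/z;q)_\infty}{(z^2,q^2/z^2,q;q^2)_\infty}\notag\\*
&\quad\times\big[j(-z^4q^3;q^8)+z\,j(-z^4q^5;q^8)\big].
\end{align}
\end{subequations}
\end{Theorem}

\section{Derivations in the single series case}\label{sec:proofs}

We use Jacobi's triple product identity \cite[(II.28)]{GR},
\begin{equation}\label{jtp}
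\bsum(-1)^kq^{\binom k2}x^k=j(x;q)=(q;q)_\infty\theta(x),
\end{equation}
and the relation, immediate from the definition of $\theta$,
\begin{equation}\label{shift}
\theta(xq^k)=(-x)^{-k}q^{-\binom k2}\theta(x)\qquad(k\in\mathbb Z).
\end{equation}
Since $|1-xq^{-l}|\le(1+|x|)|q|^{-l}$ for $l\ge0$, there is, for $x$ in
any bounded set, a constant $C$ such that
\begin{equation}\label{bound}
|(xq^m;q)_\infty|\le C^{1+|m|}|q|^{-\min(m,0)^2/2}\qquad(m\in\mathbb Z).
\end{equation}
Hence the series in \eqref{key}, and those into which we split them,
converge absolutely and define entire functions of $z$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $L(a,z)$ and $R(a,z)$ be the left and right sides of \eqref{key}.

\smallskip
\emph{Step 1. Both sides satisfy}
\begin{equation}\label{qde}
f(a,z/q)-f(a,z)=az\,f(aq,z).
\end{equation}
For $L$ this follows from $(zq^k;q)_\infty=(1-zq^k)(zq^{k+1};q)_\infty$
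and $\theta(a)=-a\theta(aq)$. For $R$, put $x=q^k$ and note that
\begin{equation}\label{elem}
(1-ax^2)\Big[(1-zx)\Big(1-\frac z{ax}\Big)-1\Big]
=azx^3\Big(1-\frac z{ax}\Big)-\frac z{ax}(1-zx).
\end{equation}
Multiplying $P_k(a,z)$ by $1-zx$, by $1-z/(ax)$, or by both, gives
$P_{k-1}(aq,z)$, $P_k(aq,z)$, or $P_k(a,z/q)$, respectively.
So if we multiply \eqref{elem} by $q^{3k^2-k}a^{3k}P_k(a,z)$ and sum over
$k$, we get
\begin{align*}
R(a,z/q)-R(a,z)
={}&az\bsum q^{3k^2+2k}a^{3k}P_k(aq,z)\\*
&-z\bsum q^{3k^2-2k}a^{3k-1}P_{k-1}(aq,z).
\end{align*}
After $k\mapsto k+1$ in the last sum, the right-hand side is
\begin{equation*}
az\bsum q^{3k^2+2k}a^{3k}(1-aq^{2k+1})P_k(aq,z)=az\,R(aq,z).
\end{equation*}

\smallskip
\emph{Step 2. The two sides agree at $z=0$.}
This is the quintuple product identity, and we include its proof.
By \eqref{jtp},
\begin{equation*}
(q;q)_\infty L(a,0)=\sum_{m=-\infty}^\infty c_ma^m,\qquad
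c_m=\sum_{l=-\infty}^\infty(-1)^lq^{\binom l2+(m-l)^2}.
\end{equation*}
The substitution $l\mapsto l+2k$ gives $c_{m+3k}=q^{3k^2-k+2km}c_m$, and
$l\mapsto1-l$ gives $c_1=-c_0$. By \eqref{jtp} again,
$c_0=j(q;q^3)=(q;q)_\infty$ and $c_{-1}=q\,j(q^3;q^3)=0$.
Therefore $L(a,0)=R(a,0)$.

\smallskip
\emph{Step 3.}
Write $L(a,z)-R(a,z)=\sum_{n\ge0}d_n(a)z^n$. Step~2 says that $d_0(a)=0$
for all $a\neq0$, and Step~1 says that
$(q^{-n}-1)d_n(a)=a\,d_{n-1}(aq)$ for $n\ge1$. So every $d_n$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Directly from the definitions,
\begin{equation}\label{Ptheta}
(1-zq^k)P_k(z^2,z)=\theta(zq^k),\qquad P_k(z^2q,z)=\theta(zq^{k+1}).
\end{equation}
In view of \eqref{shift}, the cases $a=z^2$ and $a=z^2q$ of \eqref{key}
are therefore
\begin{align*}
\theta(z^2)(zq;q)_\infty\bsum\frac{q^{k^2}z^{2k}}{(zq;q)_k}
&=\theta(z)\bsum(-1)^kq^{5\binom k2+2k}z^{5k}(1+zq^k),\\
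\theta(z^2q)(zq;q)_\infty\bsum\frac{q^{k(k+1)}z^{2k}}{(zq;q)_k}
&=\theta(zq)\bsum(-1)^kq^{5\binom k2+4k}z^{5k}(1-z^2q^{2k+1}).
\end{align*}
By \eqref{jtp}, the sums on the right equal
\begin{equation*}
j(z^5q^2;q^5)+z\,j(z^5q^3;q^5)\qquad\text{and}\qquad
j(z^5q^4;q^5)+z^{-3}j(z^5q;q^5),
\end{equation*}
where for the very last term we replaced $k$ by $k-1$. Since
\begin{equation*}
\frac{z\,\theta(z)}{\theta(z^2)(zq;q)_\infty}
=\frac{\theta(zq)}{\theta(z^2q)(zq;q)_\infty}
=\frac{(1/z;q)_\infty}{(1/z^2,z^2q;q)_\infty},
\end{equation*}
we obtain \eqref{rr1} and \eqref{rr2} whenever $\theta(z^2)\ne0$.
The left-hand sides are holomorphic on the whole domain of the theorem,
so the remaining points follow by continuity.
\end{proof}

This completes the proof of the main result. For Theorem~\ref{thm:more}
we repeat the argument with two further parameters. The outcome is a form
of the limiting case \cite[(3.3)]{Sc} of Bailey's transformation.

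\begin{Proposition}\label{prop:three}
For complex $a,z,u,v$ with $a\ne0$ and $|quz/a|<1$,
\begin{multline}\label{three}
\theta(a)(quz/a;q)_\infty
\bsum q^{k^2}a^k(zq^{k+1},uq^{k+1},vq^{1-k}/a;q)_\infty\\
=\bsum q^{3k^2-k}a^{3k}(1-aq^{2k})P_k(a,z)P_k(a,u)P_k(a,v).
\end{multline}
\end{Proposition}

\begin{proof}
As $k\to-\infty$, the ratio of successive terms on the left tends to
$quz/a$. Together with \eqref{bound}, this gives locally uniform
convergence of both series for $|quz/a|<1$. We claim that, for fixed
$u,v$ and small $z$, both sides satisfy
\begin{equation}\label{qde3}
f(a,z/q)-(1-zu/a)(1-zv/a)f(a,z)=az\,f(aq,z).
\end{equation}
On the left this holds term by term, because
\begin{equation*}
(1-zq^k)-(1-zv/a)=-zq^k(1-vq^{-k}/a).
\end{equation*}
On the right we argue exactly as in Step~1, with \eqref{elem} replaced by
\begin{multline*}
(1-ax^2)\Big[(1-zx)\Big(1-\frac z{ax}\Big)
-\Big(1-\frac{zu}a\Big)\Big(1-\frac{zv}a\Big)\Big]\\
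=azx^3\prod_{t=z,u,v}\Big(1-\frac t{ax}\Big)
-\frac z{ax}\prod_{t=z,u,v}(1-tx).
\end{multline*}
Both members here equal
$-z(1-ax^2)\big(x+1/(ax)-(z+u+v)/a+zuv/a^2\big)$.

As in Step~3, \eqref{qde3} determines every Taylor coefficient in $z$
from the preceding ones. Thus, for fixed $u$ and $v$, it suffices to prove
\eqref{three} for $z=0$ and all $a$. The case $z=u=0$ is \eqref{key} with
$(a,z,k)$ replaced by $(1/a,v/a,-k)$, multiplied by $-a$. Hence
\eqref{three} holds for $u=0$. By symmetry in $z$ and $u$ it holds for
$z=0$, and so it holds in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
The left-hand side of \eqref{three} equals
\begin{equation}\label{left}
\theta(a)(quz/a,zq,uq,vq/a;q)_\infty
\bsum\frac{(a/v;q)_k}{(zq,uq;q)_k}q^{\binom{k+1}2}(-v)^k,
\end{equation}
where $(a/v;q)_k(-v)^k$ means $a^kq^{\binom k2}$ if $v=0$. Make the
following substitutions for $(q;a,z,u,v)$. Each satisfies the convergence
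condition, and turns the series in \eqref{left} into the series of the
identity indicated (times $1-z$ in the last case).
\begin{equation*}
\begin{array}{ll@{\qquad}ll}
\eqref{ma}&(q^2;z^2,z,0,-z/q),&
\eqref{md}&(q^2;z^2,z,z/q,-z),\\[2pt]
\eqref{mb}&(q^2;z^2q^2,z,0,-zq),&
\eqref{me}&(q^2;z^2/q^2,z/q,z/q^2,-z/q^2),\\[2pt]
\eqref{mc}&(q;z^2/q,z/\sqrt q,-z/\sqrt q,-z/q),&
\eqref{mf}&(q^2;z^2,z,z/q,0).
\end{array}
\end{equation*}
In each case every factor $P_k$ is either $1$ or is covered by
\eqref{Ptheta}, the linear factors needed there being supplied by
$1-aq^{2k}$. By \eqref{shift}, the right-hand side of \eqref{three}
becomes, respectively,
\begin{align*}
\eqref{ma}\quad&\theta(z;q^2)\theta(-zq;q^2)
\textstyle\sum_k(-1)^kq^{4k^2-k}z^{4k}(1+zq^{2k}),\\
\eqref{mb}\quad&\theta(zq^2;q^2)\theta(-zq;q^2)
\textstyle\sum_k(-1)^kq^{4k^2+3k}z^{4k}(1-zq^{2k+1}),\\
\eqref{mc}\quad&\theta(z^2/q;q^2)\theta(-z;q)
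\textstyle\sum_k(-1)^kq^{3\binom k2}z^{3k},\\
\eqref{md}\quad&\theta(z;q)\theta(-z;q^2)
\textstyle\sum_kq^{3k^2}z^{3k},\\
\eqref{me}\quad&\theta(z/q;q)\theta(-z;q^2)
\textstyle\sum_kq^{3k^2-4k}z^{3k}(1+zq^{2k-1}),\\
\eqref{mf}\quad&\theta(z;q)
\textstyle\sum_kq^{4k^2-k}z^{4k}(1+zq^{2k}).
\end{align*}
Sum these by \eqref{jtp}, after $k\mapsto k-1$ in the second term for
\eqref{mb} and $k\mapsto k+1$ in the first term for \eqref{me}. Dividing
by the product in \eqref{left} and cancelling common factors gives
\eqref{more}. For \eqref{mc} one also uses
$(-q;q)_\infty(q;q^2)_\infty=1$.
\end{proof}

\section{Multisum extensions}\label{sec:mult}

Let $r\ge2$ and $1\le i\le r$. Let $\Lambda_r$ be the set of integer
vectors $\mathbf k=(k_1,\dots,k_{r-1})$ with $k_1\ge\dots\ge k_{r-1}$,
and put
\begin{equation*}
W_{r,i}(\mathbf k;a,q)
=\frac{a^{k_1+\dots+k_{r-1}}\,
q^{k_1^2+\dots+k_{r-1}^2+k_i+\dots+k_{r-1}}}
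{\prod_{l=1}^{r-2}(q;q)_{k_l-k_{l+1}}}.
\end{equation*}
The multilateral Andrews--Gordon and Andrews--Bressoud identities
\cite[Theorems~4.6 and~4.8]{Sc} read as follows.

\begin{Theorem}[Schlosser]\label{thm:mult}
As identities between meromorphic functions of $z\ne0$,
\begin{subequations}
\begin{align}
\label{ag}
&\sum_{\mathbf k\in\Lambda_r}
\frac{W_{r,i}(\mathbf k;z^2,q)}{(zq;q)_{k_{r-1}}}
=\frac{(1/z;q)_\infty}{(1/z^2,z^2q;q)_\infty}\notag\\*
&\qquad\times\big[j(z^{2r+1}q^{2r+1-i};q^{2r+1})
+z^{2i-1-2r}j(z^{2r+1}q^i;q^{2r+1})\big],\\
\label{ab}
&\sum_{\mathbf k\in\Lambda_r}
\frac{(-q^{1-2k_1}/z;q^2)_{k_1}W_{r,i}(\mathbf k;z^2,q^2)}
{(zq^2;q^2)_{k_{r-1}}}
=\frac{(-zq,1/z;q^2)_\infty}{(z^2q^2,1/z^2;q^2)_\infty}\notag\\*
&\qquad\times\big[j(z^{2r}q^{4r+1-2i};q^{4r})
+z^{2i-1-2r}j(z^{2r}q^{2i-1};q^{4r})\big].
\end{align}
\end{subequations}
\end{Theorem}

We deduce these from Proposition~\ref{prop:three} by induction on $r$.
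The inductive step is not new: it is a limiting case of the Bailey lemma,
iterated as in the work of Andrews \cite{An84} and Paule \cite{Pa}
(see \cite{DJK} for bilateral versions). It requires one more classical
formula, the ${}_1\phi_1$ summation \cite[(II.5)]{GR}, in the form
\begin{equation}\label{phi}
\sum_{l=0}^\infty\frac{q^{l^2-l}b^l}{(q;q)_l}(xq^{1-l},bq^l;q)_\infty
=(xq,xb;q)_\infty\qquad(x,b\in\mathbb C).
\end{equation}
Define
\begin{align*}
S_{r,i}(a,z,v)&=\sum_{\mathbf k\in\Lambda_r}W_{r,i}(\mathbf k;a,q)\,
(vq^{1-k_1}/a,zq^{k_{r-1}+1};q)_\infty,\\
H_{r,i}(a,z,v)&=\bsum q^{(r+1)k(k+1)-ik}a^{(r+1)k}P_k(aq,z)\\*
&\qquad\qquad\times\big[P_k(a,v)-a^iq^{(2k+1)i}P_{k+1}(a,v)\big].
\end{align*}
Both series converge absolutely by \eqref{bound}.

\begin{Proposition}\label{prop:mult}
For $a\ne0$ and all $z,v$, we have
$\theta(aq)S_{r,i}(a,z,v)=H_{r,i}(a,z,v)$.
\end{Proposition}

\begin{proof}
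For $i=1$ the bracket in $H_{r,i}$ equals $(1-aq^{2k+1})P_k(aq,vq)$.
Moreover, $S_{r,1}(a/q,z,v/q)=S_{r,r}(a,z,v)$. So the case $(r,1)$ is
equivalent to
\begin{equation}\label{edge}
\theta(a)S_{r,r}(a,z,v)
=\bsum q^{(r+1)k^2-k}a^{(r+1)k}(1-aq^{2k})P_k(a,z)P_k(a,v).
\end{equation}
For $r=2$ this is \eqref{three} with $u=0$. It remains to prove two
implications.

\smallskip
\emph{The case $(r,1)$ implies the case $(r,r)$.}
Insert
\begin{equation*}
(1-aq^{2k})P_k(a,z)=P_{k-1}(aq,z)-aq^{2k}P_k(aq,z)
\end{equation*}
in \eqref{edge}, and replace $k$ by $k+1$ in the first of the two
resulting sums. The right-hand side becomes $-aH_{r,r}(a,z,v)$, while
$\theta(a)=-a\theta(aq)$.

\smallskip
\emph{For $r\ge3$ and $i\le r-1$, the case $(r-1,i)$ implies the case
$(r,i)$.} Apply to both sides, as functions of $z$, the operator
\begin{equation*}
(Bf)(z)=\frac1{(q;q)_\infty}\sum_{n=-\infty}^\infty
q^{n^2+n}a^n(zq^{n+1};q)_\infty f(q^{-n}).
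\end{equation*}
The quotient $(q^{k-n+1};q)_\infty/(q;q)_\infty$ is $1/(q;q)_{k-n}$ for
$n\le k$, and is $0$ otherwise. Hence $BS_{r-1,i}=S_{r,i}$. For the same
reason, $B$ maps $P_k(aq,z)$ to
\begin{equation*}
\sum_{n\le k}\frac{q^{n^2+n}a^n(zq^{n+1},q^{-n-k}/a;q)_\infty}{(q;q)_{k-n}}
=q^{k^2+k}a^kP_k(aq,z),
\end{equation*}
by \eqref{phi} with $l=k-n$, $x=zq^k$ and $b=q^{-2k}/a$. Hence
$BH_{r-1,i}=H_{r,i}$. The sums over $k$ and $n$ may be interchanged:
since $n+k\le2|k|$, \eqref{bound} shows that the terms are
$O\big(C^{|k|+|n|}|q|^{(r-5/2)k^2+n^2/2}\big)$ for some constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For \eqref{ag}, take $(a,v)=(z^2,0)$ in Proposition~\ref{prop:mult}.
For \eqref{ab}, replace $q$ by $q^2$ and take $(a,v)=(z^2,-z/q)$.
By \eqref{Ptheta} and \eqref{shift}, $H_{r,i}$ becomes $\theta(zq;q)$,
respectively $\theta(zq^2;q^2)\theta(-zq;q^2)$, times
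\begin{equation*}
\bsum(-w)^kq^{M\binom{k+1}2-sk}(1-cq^{(2k+1)s})
=j(wq^{M-s};q^M)+\frac cw\,j(wq^s;q^M).
\end{equation*}
Here $(M,s,w,c)$ is $(2r+1,i,z^{2r+1},z^{2i})$ in the first case and
$(4r,2i-1,z^{2r},z^{2i-1})$ in the second. Now divide by
$\theta(z^2q;q)(zq;q)_\infty$, respectively by
$\theta(z^2q^2;q^2)(zq^2,-q/z;q^2)_\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The proof of Theorem~\ref{thm:rr} is short because it works with
bilateral series throughout. The classical identities correspond to $z=1$
in \eqref{key}, whereas the point at which \eqref{key} is easy is $z=0$.
One could instead prove the case $z=1$ as in \cite{RR}, pass to $z=q^n$
by shifting the index, and finish with Ismail's argument. That route
contains a full proof of the Rogers--Selberg identity as its first step.
Starting at $z=0$ requires only the single relation \eqref{qde}, and no
passage from unilateral to bilateral series.

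The corollaries in \cite[Section~2]{Sc} are specializations of
Theorems~\ref{thm:rr} and~\ref{thm:more}. We have not treated the further
multisums in \cite[Theorems~4.10 and~4.11]{Sc}.

\end{document}
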